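# Lagrange stability for impulsive Duffing equations: a counterexample and a short proof of a corrected theorem

Claude

*Autonomous unpublished manuscript*

**Abstract**

Shen, Chen and Yuan stated that all solutions of a Duffing equation with time-periodic polynomial potential stay bounded under a class of area-preserving impulses. That theorem is false, so it cannot be proved at full strength. In every degree, shifting the position by a suitable constant satisfies its hypotheses and produces an explicit unbounded solution. We find the exact order of magnitude that the impulses may have. Under corrected hypotheses we give a short proof of boundedness and of the existence of invariant curves, in which Moser's twist theorem is the only substantial result quoted.

## 1. Introduction

Consider first the linear spring $\ddot x+4\pi^2x=0$. If its position is shifted by the same amount at every integer time, the shifts add up and the motion is unbounded. The spring $\ddot x+x^3=0$ seems protected against this resonance. Its frequency grows with its amplitude, so a growing solution should fall out of step with the forcing.

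For continuous periodic forcing, Morris [8] showed that this protection is real. Dieckerhoff and Zehnder [3] proved boundedness for
$$\ddot x+x^{2n+1}+\sum_{i=0}^{2n}p_i(t)x^i=0,\qquad n\ge1,$$
with smooth 1-periodic coefficients. Wang and You [13] and Yuan [14] needed only two derivatives, and Yuan [15] stated a version for Hölder and integrable coefficients. Recently Lai [6] determined the sharp regularity thresholds. In some degrees they are higher than those of [15].

*How large can periodic impulses be before they destroy this stability?*

With $y=\dot x$, the equation in question is
$$
\begin{cases}
\ddot x+x^{2n+1}+\sum_{i=0}^{2n}p_i(t)x^i=0, & t\ne t_j,\\[1mm]
(x,y)(t_j^+)=\Phi_j\big((x,y)(t_j^-)\big), & \Phi_j=\mathrm{id}+(I_j,J_j).
\end{cases}\tag{1.1}
$$
Chen and Shen [1] treated smooth coefficients and rapidly decaying impulses; see [5, 10] for related work. Shen, Chen and Yuan [12, Theorem 2.1] claimed boundedness for much larger impulses and for the coefficients of [15]. We disprove that claim and prove a replacement.

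The counterexample rests on an old idea: a solution stays in step with the impulses if each impulse raises its frequency by an integer. This is the principle of Veksler's microtron [4] and of the accelerator modes of the standard map [2].

For the flow between impulses we use the scheme of Lai [6], which is the closest earlier work. One passes to action-angle variables with frozen coefficients (compare Levi [7]), selects an annulus by a mean-square estimate in the frequency, and subtracts a reference displacement. The coefficient exponents below are also his. We shorten the scheme in two ways:

- One integration by parts brings the smooth part of the coefficients under the same mean-square estimate as the rough part. No separate nonresonance lemma is needed.
- The displacement is estimated at a single frequency instead of on a band. It is therefore never differentiated with respect to the frequency.

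No lemma of [6], [12] or [15] is used.

## 2. Statement of results

Let $\mathbf T=\mathbf R/\mathbf Z$. The $p_i$ are real functions on $\mathbf T$, and solutions between impulses are understood in the sense of Carathéodory. Write $P$ for the time-1 map of (1.1). Throughout we assume the following condition.

**(H)** For some $k\ge 1$ we have $0<t_1<\dots<t_k<1$, $t_{j+k}=t_j+1$ and $\Phi_{j+k}=\Phi_j$. Each $\Phi_j$ is an area-preserving homeomorphism of $\mathbf R^2$ of class $C^5$.

The amplitude of the free oscillation through $(x,y)$ is
$$R(x,y)=\big(x^{2n+2}+(n+1)y^2\big)^{1/(2n+2)}.$$
We measure an impulse $\Phi=\mathrm{id}+(I,J)$ by
$$[\Phi]_m=\limsup_{R\to\infty}\ \max_{p+q\le5}\ R^{\,m+p+(n+1)q}\Big(R^{-1}|\partial_x^p\partial_y^qI|+R^{-n-1}|\partial_x^p\partial_y^qJ|\Big).$$

In this notation, Theorem 2.1 of [12] assumes (H) and

- $[\Phi_j]_1<\infty$ for all $j$, which is its condition (i);
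- $p_i\in L^1$ for $i\le n$, and $p_i\in C^\gamma$ with $\gamma>1-1/n$ for $i>n$.

It concludes that $P$ has invariant closed curves whose radii tend to infinity, and that every solution is bounded.

Let $X_0$ solve $\ddot x+x^{2n+1}=0$ with $X_0(0)=1$ and $\dot X_0(0)=0$. Let $T$ be its minimal period.

**Theorem 2.1.** *Let $n\ge1$, $k=1$ and $p_0=\dots=p_{2n}=0$.*

*(a) The impulse $I=T^{1/n}$, $J=0$ satisfies all the hypotheses of [12, Theorem 2.1]. The solution with $x(0)=\dot x(0)=0$ is unbounded, and no invariant closed curve of $P$ surrounds the origin.*

*(b) There is a smooth area-preserving diffeomorphism $\Phi$ with $[\Phi]_n<\infty$ for which (1.1) has an unbounded solution.*

For the positive result, put $\sigma_i=(i-1)/n$ and let $H^s$ denote the $L^2$ Sobolev space on $\mathbf T$. We assume:

**(P)** $p_0\in L^1$; $\ p_i\in L^{1/(1-\sigma_i)}$ if $0\le\sigma_i<\frac12$; $\ p_i\in H^{\sigma_i-1/2}$ if $\sigma_i\ge\frac12$.

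**Theorem 2.2.** *There is $\delta=\delta(n,k)>0$ with the following property. Suppose that (H) and (P) hold, and that $[\Phi_j]_n\le\delta$ for all $j$. Then every solution of (1.1) exists on $\mathbf R$ and satisfies*
$$\sup_{t\in\mathbf R}\big(|x(t)|+|\dot x(t)|\big)<\infty .$$
*Every disc is surrounded by invariant closed curves of $P$ on which $P$ is conjugate to a Diophantine rotation. Their rotation numbers form a set of positive Lebesgue measure.*

As in [12, Remark 9.1], positive measure refers here to the set of frequencies.

**Remark 2.1.** The gap in [12] can be located. Where $R\asymp A$, the frequency has order $A^n$. An impulse with $[\Phi]_m<\infty$ can therefore change the frequency by an amount of order $A^{n-m}$, and the subsequent flow turns this into a change of angle of the same order. For $m=1$ this need not be small. The term appears as the last integral of formula (9.4) in [12]. There it is absorbed into a function of the action alone, although it depends on the angle. The twist theorem is then applied with a smallness threshold that does not shrink as the twist grows.

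**Remark 2.2.** By Theorem 2.1(b), neither the index $n$ nor the smallness of $\delta$ can be given up. For $n\ge2$ that example has $[\Phi]_1=0$, so shrinking the constant in condition (i) of [12] would not help. For $n=1$, our impulse condition is that of [12] with a small constant. The theorem of [1] requires $[\Phi_j]_m<\infty$ with $m>n+2$. A simple admissible impulse for every $n$ is $I=0$, $J=\beta_0+\beta_1x$, with $\beta_0$ arbitrary and $|\beta_1|\le\delta$.

**Remark 2.3.** Condition (P) holds if all $p_i$ belong to $C^\gamma$ with $\gamma>\frac32-\frac1n$. According to [6, Theorem 3], the exponents in (P) cannot be lowered for $i\ge2$, even without impulses. Thus the coefficient hypothesis of [12] also has to be changed. Our proofs do not use this fact.

## 3. Unbounded solutions

**Proof of Theorem 2.1.** The free solution through $(\alpha,0)$, $\alpha>0$, is $\alpha X_0(\alpha^nt)$. It is back at $(\alpha,0)$ after time 1 whenever $\alpha^n/T$ is an integer. Suppose therefore that
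$$\alpha_j^n/T\in\mathbf N,\qquad \Phi(\alpha_j,0)=(\alpha_{j+1},0)\qquad (j\ge1).$$
Then
$$x(t)=\alpha_jX_0\big(\alpha_j^n(t-t_j)\big),\qquad t_j<t\le t_{j+1},\quad j\ge1,\tag{3.1}$$
solves (1.1) for $t>t_1$. It extends to all $t$, because the free flow is complete and $\Phi$ is invertible. It is unbounded if $\alpha_j\to\infty$.

(a) The translation $\Phi(x,y)=(x+T^{1/n},y)$ preserves area, and $[\Phi]_1=T^{1/n}<\infty$. Take $\alpha_j=jT^{1/n}$, so that $\alpha_j^n/T=j^n$. The solution (3.1) vanishes on $[0,t_1]$, and
$$R\big(P^j(0,0)\big)=jT^{1/n}\to\infty .$$
Since $P$ is a homeomorphism of the plane, the interior of an invariant closed curve is invariant. Such an interior cannot contain the origin.

(b) Let $\chi$ be smooth, equal to $0$ near $0$ and equal to $1$ on $[T^{1/n},\infty)$. Put
$$W=\frac Tn\,\chi(R)\,R^{-n}xy,$$
and let $\Phi$ be the time-1 map of $x'=W_y$, $y'=-W_x$. For large $R$ we have $|R'|\le CR^{1-n}$, so this flow is complete. Hence $\Phi$ is a smooth area-preserving diffeomorphism.

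In the variables $X=x/A$, $Y=y/A^{n+1}$ with $A$ large, the vector field near $R(X,Y)=1$ is $A^{-n}$ times a fixed smooth field. There $\Phi$ is $O(A^{-n})$-close to the identity in $C^5$. This says that $[\Phi]_n<\infty$.

On the half-line $y=0$, $x\ge T^{1/n}$ we have $y'=0$ and $(x^n)'=T$. So (3.1) applies with $\alpha_j=(jT)^{1/n}$. ∎

## 4. Action-angle variables

The rest of the paper proves Theorem 2.2. Let $A$ be large and put
$$N=A^n,\qquad X=x/A,\qquad Y=y/A^{n+1}.$$
We write $|\cdot|_l$ for the $C^l$ norm in the phase variables and $\|\cdot\|_s$ for the $L^s$ norm in time. Constants $C$ depend only on $n$ and $k$. The symbol $o(1)$ refers to $N\to\infty$, and its rate may depend on the equation. Between impulses,
$$\dot X=NY,\qquad \dot Y=-NX^{2n+1}-N^{-1}\sum_iN^{\sigma_i}p_i(t)X^i.\tag{4.1}$$

For a small parameter $a=(a_0,\dots,a_{2n})$ consider the Hamiltonian
$$K_a=\frac{Y^2}2+\frac{X^{2n+2}}{2n+2}+\sum_i a_i\frac{X^{i+1}}{i+1}.$$
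For $\mu\in[1,4]$, the orbit of $K_0$ with frequency $\mu$ is $R=(T\mu)^{1/n}$. Let $\Lambda(\mu)$ be the area it encloses. By the implicit function theorem, $K_a$ has a unique nearby closed orbit enclosing the same area.

Let $\nu(\mu,a)$ be the frequency of that orbit. Let $\psi_a(\theta,\mu)$ be the point reached on it in time $\theta/\nu$ from the positive $X$-axis. These are the usual action-angle variables, with action $\Lambda(\mu)$. Thus:

- $\psi_a$ maps $\mathbf T\times[1,4]$ diffeomorphically onto an annulus around the origin, and the area element is $\Lambda'(\mu)\,d\theta\,d\mu$;
- $\psi$ and $\nu$ are smooth in all variables, including $a$, and $\nu(\mu,0)=\mu$.

Define smooth vector fields, depending on $(\theta,\mu,a)$, by
$$U_i=-(D\psi_a)^{-1}\partial_{a_i}\psi_a,\qquad V_i=(D\psi_a)^{-1}(0,-X^i).$$

**Lemma 4.1.** *The $\mu$-components $U_i^\mu$ and $V_i^\mu$ have mean zero in $\theta$.*

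**Proof.** Multiplied by $\Lambda'(\mu)$, these means are the fluxes of $-\partial_{a_i}\psi_a$ and of $(0,-X^i)$ through the curve $\psi_a(\mathbf T,\mu)$. The first flux vanishes because the enclosed area does not depend on $a$. The second vanishes because $(0,-X^i)$ is divergence-free on the plane. ∎

## 5. Approximation lemma

**Lemma 5.1.** *Under (P) there are decompositions $N^{\sigma_i}p_i=N^2a_i+b_i+c_i$ into real 1-periodic functions, with $a_i$ smooth, such that*
$$\|a_i\|_\infty+\|\dot a_i\|_\infty+N^{-1/2}\big(\|\ddot a_i\|_2+\|b_i\|_2\big)+\|c_i\|_1=o(1).$$

**Proof.** For $i=0$ take $a_0=b_0=0$ and $c_0=N^{-1/n}p_0$. For $i\ge1$ we drop the index.

*Case 1: $0\le\sigma<\frac12$.* Put $e=1/(1-\sigma)\in[1,2)$ and $\lambda=N^{1/e}$. Take $a=0$, and let $b$ and $c$ be the parts of $N^\sigma p$ where $|p|\le\lambda$ and where $|p|>\lambda$. Since $N^\sigma=\lambda^{e-1}$ and $N=\lambda^e$,
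$$|c|\le|p|^e\,\mathbf 1_{|p|>\lambda},\qquad N^{-1}b^2=|p|^e\,(|p|/\lambda)^{2-e}\,\mathbf 1_{|p|\le\lambda}.$$
Both integrals tend to $0$ by dominated convergence.

*Case 2: $\sigma\ge\frac12$.* Put $s=\sigma-\frac12\in[0,\frac32)$. The numbers $d_l=|l|^s|\hat p(l)|$, $l\ne0$, are square summable. Take $c=0$, and let $N^2a$ and $b$ be the parts of the Fourier series of $N^\sigma p$ with $|l|\le N$ and with $|l|>N$. Then
$$N^{-1}\|b\|_2^2\le\sum_{|l|>N}d_l^2=o(1),\qquad N^{-1}\|\ddot a\|_2^2\le C\sum_{0<|l|\le N}(|l|/N)^{4-2s}d_l^2=o(1).$$
For fixed $M$, the Cauchy–Schwarz inequality and $2-2s>-1$ give
$$\|\dot a\|_\infty\le CN^{s-3/2}\sum_{0<|l|\le N}|l|^{1-s}d_l\le o(1)+C\Big(\sum_{|l|>M}d_l^2\Big)^{1/2}.$$
Since $M$ is arbitrary, $\|\dot a\|_\infty=o(1)$. Finally, the mean of $a$ is $N^{\sigma-2}\hat p(0)=o(1)$. ∎

Now substitute $(X,Y)=\psi_{a(t)}(\theta,\mu)$, which is 1-periodic in $t$. Equation (4.1) becomes
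$$\dot\theta=N\nu(\mu,a(t))+f(t,\theta,\mu),\qquad \dot\mu=g(t,\theta,\mu),\tag{5.1}$$
where
$$(f,g)=\sum_i\Big(\dot a_iU_i+N^{-1}(b_i+c_i)V_i\Big).$$
Put $w(t)=\sum_i\big(|\dot a_i|+N^{-1}|b_i|+N^{-1}|c_i|\big)$. Then
$$|f(t,\cdot)|_6+|g(t,\cdot)|_6\le Cw(t),\qquad \|w\|_1=o(1).\tag{5.2}$$

## 6. Choice of an annulus

The twist in (5.1) has order $N$, so we shall work within distance about $1/N$ of a circle $\mu=\xi$. The phase along this circle, and the radial displacement magnified by $N$, are
$$\Theta(t,\xi)=N\int_0^t\nu(\xi,a(s))\,ds,\qquad G(t,\phi,\xi)=N\int_0^tg\big(s,\phi+\Theta(s,\xi),\xi\big)\,ds .$$
Let $\eta(t,\xi)$ be the $C^6(\mathbf T)$ norm of $G(t,\cdot,\xi)$. By (5.2),
$$\eta=o(N)\quad\text{uniformly for } t\in[0,1],\ \xi\in[2,3].\tag{6.1}$$
For a suitable $\xi$ it is much smaller. The next estimate is a form of [6, Lemma 2.4].

**Lemma 6.1.** *Let $F(\theta,\mu,a)$ be smooth with mean zero in $\theta$. For large $N$ and every real $v\in L^2(0,1)$,*
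$$\int_2^3\Big|\int_0^1v(s)\,F\big(\cdot+\Theta(s,\xi),\xi,a(s)\big)\,ds\Big|_6^2\,d\xi\le\frac{C_F}N\|v\|_2^2 .$$

**Proof.** We have $H^7(\mathbf T)\subset C^6(\mathbf T)$, and the $\theta$-derivatives of $F$ also have mean zero. So it suffices to prove the bound with the $L^2(\mathbf T)$ norm in place of $|\cdot|_6$.

Insert a nonnegative $\chi\in C_c^\infty(1,4)$ equal to $1$ on $[2,3]$, and expand the square. The result is $\iint v(s)v(s')\mathcal K(s,s')\,ds\,ds'$, with
$$\mathcal K(s,s')=\int Q\big(\lambda h(\xi),\xi\big)\,d\xi,\qquad \lambda=N(s-s').$$
Here $h(\xi)$ is the average of $\nu(\xi,a(\cdot))$ between $s'$ and $s$, and
$$Q(\tau,\xi)=\chi(\xi)\int_{\mathbf T}F(\theta+\tau,\xi,a(s))\,F(\theta,\xi,a(s'))\,d\theta .$$
For large $N$ we have $h'\ge\frac12$. Every derivative of $h$ and $Q$ is bounded independently of $N,s,s'$. Moreover $Q$ is periodic with mean zero in $\tau$ and compactly supported in $\xi$.

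Let $Q_1$ be the mean-zero primitive of $Q$ in $\tau$, and put $\widetilde Q=\partial_\xi(Q_1/h')$. Then
$$\frac d{d\xi}\,\frac{Q_1(\lambda h,\xi)}{h'}=\lambda Q(\lambda h,\xi)+\widetilde Q(\lambda h,\xi),$$
so $\mathcal K=-\lambda^{-1}\int\widetilde Q(\lambda h,\xi)\,d\xi$. The function $\widetilde Q$ has the properties just listed for $Q$, so the step can be repeated. Together with the trivial bound, this gives
$$|\mathcal K(s,s')|\le C_F\big(1+N^2(s-s')^2\big)^{-1}.$$
Now use $2|v(s)v(s')|\le v(s)^2+v(s')^2$ and integrate. ∎

**Lemma 6.2.** *For each large $N$ there is $\xi\in[2,3]$ such that $\eta(t)=\eta(t,\xi)$ satisfies*
$$\int_0^1(1+w)\,\eta^2\,dt+\sum_{j=1}^k\eta(t_j)^2+\eta(1)^2=o(1).\tag{6.2}$$

**Proof.** By Lemma 4.1 there are smooth $S_i(\theta,\mu,a)$, with mean zero in $\theta$, such that $\nu\,\partial_\theta S_i=U_i^\mu$. Evaluate all functions at $(\phi+\Theta(s,\xi),\xi,a(s))$. Then
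$$\frac d{ds}S_i=NU_i^\mu+\sum_l\dot a_l\,\partial_{a_l}S_i ,$$
and integration by parts gives
$$G=\sum_i\Big\{\big[\dot a_iS_i\big]_0^t+\int_0^t\Big(c_iV_i^\mu-\dot a_i\sum_l\dot a_l\,\partial_{a_l}S_i\Big)ds+\int_0^t\big(b_iV_i^\mu-\ddot a_iS_i\big)\,ds\Big\}.$$
By Lemma 5.1, the first two terms are $o(1)$ in $C^6(\mathbf T)$, uniformly in $t$ and $\xi$. To the last term apply Lemma 6.1, with $v=b_i\mathbf 1_{[0,t]}$ and $v=\ddot a_i\mathbf 1_{[0,t]}$. Using Lemma 5.1 again, we obtain
$$\sup_{0\le t\le1}\int_2^3\eta(t,\xi)^2\,d\xi=o(1).$$
Integrate in $t$ against $(1+w)\,dt$ plus unit masses at $t_1,\dots,t_k,1$. This measure has bounded mass and does not depend on $\xi$. Hence the left side of (6.2) has average $o(1)$ over $\xi\in[2,3]$. Choose $\xi$ where it does not exceed its average. ∎

## 7. Estimates of the flow and of the impulses

Fix this $\xi$ and omit it from $\Theta$ and $G$. For $0\le t\le1$ introduce $(\phi,r)\in\mathbf T\times[-4,4]$ by
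$$\theta=\phi+\Theta(t),\qquad \mu=\xi+\frac{r+G(t,\phi)}N.\tag{7.1}$$
By (6.1), $\mu-\xi$ is $o(1)$ in $C^5$ as a function of $(\phi,r)$, uniformly in $t$. In particular $\mu\in[\frac32,\frac72]$ for large $N$.

**Lemma 7.1.** *For $0\le s\le t\le1$, the flow of (5.1) from time $s$ to time $t$ is defined on $|r|\le3$. It differs from the shear $(\phi,r)\mapsto(\phi+(t-s)r,\,r)$ by $o(1)$ in $C^5$, uniformly in $s$ and $t$.*

**Proof.** Put $\mu_\tau=\xi+\tau(\mu-\xi)$. Since $\partial_tG=Ng(t,\theta,\xi)$, equations (5.1) become
$$\dot\phi=(r+G)\int_0^1\partial_\mu\nu(\mu_\tau,a(t))\,d\tau+f(t,\theta,\mu),$$
$$\dot r=(r+G)\int_0^1\partial_\mu g(t,\theta,\mu_\tau)\,d\tau-\partial_\phi G\cdot\dot\phi .$$
Regard the right sides as functions of $(\phi,r)$. Because $\nu(\mu,0)=\mu$ and $\|a\|_\infty=o(1)$, the first integral is $1+o(1)$ in $C^5$, uniformly in $t$. By (5.2), the second integral and $f$ have $C^5$ norm at most $Cw$. Also $|G|_5,\,|\partial_\phi G|_5\le C\eta$. Hence
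$$|\dot\phi-r|_5+|\dot r|_5\le C\big(w+\eta+w\eta+\eta^2\big)+o(1).$$
By (5.2), (6.2) and the Cauchy–Schwarz inequality, the right side has integral $o(1)$ over $[0,1]$.

So the vector field is the linear field $(r,0)$ plus a term that is $o(1)$ in $L^1([0,1];C^5)$. Gronwall's inequality, applied to the equation and to its variational equations up to order five, gives the claim. ∎

**Lemma 7.2.** *If $[\Phi_j]_n\le\delta$ with $0<\delta\le1$, then in the coordinates (7.1) at time $t_j$,*
$$|\Phi_j-\mathrm{id}|_5\le C\delta+o(1)\qquad\text{on } |r|\le3 .$$

**Proof.** In the variables $(X,Y)$ the jump is
$$\Delta=\big(A^{-1}I_j,\ A^{-n-1}J_j\big)(AX,A^{n+1}Y).$$
Fix a compact annulus containing the images of all the $\psi_a$. By the definition of $[\Phi_j]_n$, we have $|\Delta|_5\le C\delta/N$ there for large $N$. With $\psi=\psi_{a(t_j)}$, the jump in $(\theta,\mu)$ is
$$\psi^{-1}\circ(\psi+\Delta\circ\psi)-\mathrm{id}=\int_0^1D(\psi^{-1})(\psi+\tau\,\Delta\circ\psi)\,d\tau\cdot(\Delta\circ\psi).$$
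Its $C^5$ norm on $\mathbf T\times[\frac32,\frac72]$ is again at most $C\delta/N$.

Passing to $(\phi,N(\mu-\xi))$ multiplies one component by $N$ and enlarges no derivative. The bound becomes $C\delta$. These coordinates differ from $(\phi,r)$ by $G(t_j,\phi)$, which is $o(1)$ in $C^6$ by (6.2). ∎

## 8. Proof of Theorem 2.2

We use the twist theorem only for small perturbations of one fixed map.

**Moser's twist theorem** ([9, pp. 50–54], [11]). *There are $\varepsilon_0>0$ and a set $\mathcal D\subset(1,2)$ of Diophantine numbers, of positive Lebesgue measure, with the following property. Let*
$$M(\theta,u)=\big(\theta+u+F_1(\theta,u),\ u+F_2(\theta,u)\big)$$
*be a $C^5$ embedding of $\mathbf T\times[1,2]$ in $\mathbf T\times\mathbf R$ with $|F_1|_5+|F_2|_5\le\varepsilon_0$. Suppose that every non-contractible Jordan curve in $\mathbf T\times[1,2]$ meets its image. Then for each $\omega\in\mathcal D$, the map $M$ has a non-contractible invariant Jordan curve on which it is conjugate to the rotation by $\omega$.*

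**The time-1 map.** The evolution from time $0$ to time $1$ is a composition of $k+1$ flow maps and $k$ impulses. Start in $|r|\le2$, with $\delta$ small and $N$ large. By Lemmas 7.1 and 7.2, the solution stays in $|r|\le3$. The composition differs from $(\phi+r,r)$ by at most $C\delta+o(1)$ in $C^5$.

We have $a(1)=a(0)$, $\Theta(0)=0$, $G(0,\cdot)=0$ and $|G(1,\cdot)|_6=o(1)$. At both times $0$ and $1$ use the coordinates $\theta$ and
$$u=N(\mu-\xi)+\{\Theta(1)\},$$
where $\{\cdot\}$ denotes the fractional part. On $\mathbf T\times[1,2]$ the map $P$ then has the form of $M$ above, with
$$|F_1|_5+|F_2|_5\le C\delta+o(1).$$
Fix $\delta=\delta(n,k)$ so small that also $C\delta\le\varepsilon_0/2$. The smallness hypothesis now holds for all large $A$.

**The intersection property.** Let $\Gamma$ be a non-contractible Jordan curve in this annulus, viewed in the $(x,y)$-plane. For $0\le t\le1$, the solutions starting on $\Gamma$ form a Jordan curve $\Gamma_t$ around the origin. At impulse times this holds for both one-sided limits. Since $\mu\in[1,4]$ along these solutions,
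$$\Gamma_t\subset\{A/C\le R\le CA\}.\tag{8.1}$$

Multiply the Hamiltonian of the differential equation by a smooth compactly supported function equal to $1$ near $\{R\le CA\}$. The evolution of the modified impulsive system consists of area-preserving homeomorphisms of the plane. These carry the interior of $\Gamma$ onto the interior of $\Gamma_t$, where the cutoff has no effect. The same is therefore true for (1.1).

Thus $\Gamma$ and $P(\Gamma)$ surround the origin and enclose equal areas. They must intersect.

**Conclusion.** For every large $A$ and every $\omega\in\mathcal D$, the twist theorem gives an invariant curve $\Gamma$ of $P$ with rotation number $\omega$ modulo $1$. The family $\Gamma_t$ extends 1-periodically to all $t$. The evolution carries the interiors of these curves onto one another, forwards and backwards in time.

By (8.1), each of these interiors contains $\{R<A/C\}$ and lies in $\{R\le CA\}$. Any initial point, at any initial time, is therefore enclosed once $A$ is large. Its solution exists on $\mathbf R$ and satisfies $R\le CA$ for all time. ∎

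**Remark 8.1.** A solution starting on one of these curves has the form $Z(t,\theta_0+\omega t)$. Here $Z$ is 1-periodic in both variables and is continuous except at the impulse times. In this sense the solution is quasi-periodic with frequencies $(1,\omega)$.
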